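# A short proof of the classification of two-component links in the 2-metastable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Haefliger–Skopenkov formula for the group of links $S^p\sqcup S^q\to S^m$ in its full range $p\le q\le m-3$, $2p+2q\le 3m-6$. We show that a link with unknotted components and vanishing linking coefficient is classified by the framed cobordism class of a Seifert surface of one component in the complement of the other. One general position lemma gives both the existence and the uniqueness of a link with a given class.

## 1. Introduction

We work in the smooth category. Let $L^m_{p,q}$ and $C^{m-p}_p$ be the sets of isotopy classes of embeddings $S^p\sqcup S^q\to S^m$ and $S^p\to S^m$. In codimension at least 3 they are abelian groups under componentwise connected sum [H1, H2]. Let $V_{M+l,M}$ be the Stiefel manifold of $M$-frames in $\mathbb R^{M+l}$, with $M$ large. Homotopy groups of negative degree are zero.

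**Theorem.** *If $p\le q\le m-3$ and $2p+2q\le 3m-6$, then*
$$L^m_{p,q}\cong\pi_p(S^{m-q-1})\oplus\pi_{p+q+2-m}(V_{M+m-p-1,M})\oplus C^{m-p}_p\oplus C^{m-q}_q .$$

For $p=0$ both sides are $C_q^{m-q}$, so we assume $p\ge1$.

### Previous results

Haefliger [H2] proved the formula in a smaller range, using his exact sequence relating links to homotopy groups of wedges of spheres. M. Skopenkov [S, Theorem 1.1] proved it as stated. He also showed that the second inequality is sharp, and observed that Haefliger's argument extends to $2p+2q\le 3m-7$ but not to the boundary case. Outside this range, the ranks of the groups were computed by Crowley, Ferry and Skopenkov [CFS]. See the introduction of [Ko] for later related work.

To my knowledge, [S] contains the only previous proof in the full range. That proof passes through singular links. It first reproves the Habegger–Kaiser classification of link maps [HK], by a suspension theorem based on PL engulfing. It then constructs two geometric EHP sequences, compares two groups of disc link maps using Hudson's embedding theorem, maps one sequence to the James sequence, and applies the five lemma.

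### What is new

The new contribution is the proof. It uses no link maps, no suspension theorem for links, neither Hudson's embedding theorem nor the Whitney trick, and no exact sequence of link groups, including Haefliger's. The classification of link maps is neither used nor reproved.

Put
$$a=m-p-1,\qquad b=m-q-1,\qquad n=p+q+2-m=q+1-a=p+1-b .$$
The hypotheses of the theorem become
$$2\le b\le a,\qquad 2(n+1)<m+1. \tag{1}$$

The idea is as follows. The complement $N$ of an unknotted $S^p$ is $(a-1)$-connected. So a framed $(q+2)$-dimensional cobordism mapped to $N$ can be changed by surgery until all its handles have index at most $n+1$. By (1), the cores of these handles embed in $N\times[0,\infty)$ by general position, and then the whole cobordism embeds. The sharp dimension restriction is exactly this general position inequality, and the boundary case needs no separate treatment.

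The techniques are classical. Embedding surgeries on a Seifert surface one dimension higher goes back to work on knots by Haefliger (see [H1, §3]) and Kervaire [Ke]. Shrinking an immersed manifold towards a spine is Hirsch's trick [Hi2]. Exchanging a handle by a surgery is an idea of Wallace [W].

### Quoted results

We use textbook material: transversality, isotopy extension, handle decompositions, framed surgery on a single sphere, and the Pontryagin–Thom construction. Beyond this we quote three results, all of which are also used in [S].

**(A) Concordance implies isotopy** (Smale, Haefliger, Hudson; see [H1, H2, Hu]). We need only the following case. A knot or link of codimension at least 3 in $S^m$ is trivial if it extends to a proper embedding of a disc, or of disjoint discs, in $D^{m+1}$.

**(B) The Smale–Hirsch theorem** [Hi1]. If $\dim U<\dim Y$, every bundle monomorphism $TU\to TY$ is homotopic through monomorphisms to the differential of an immersion. If it is already such a differential near a closed set, the homotopy can be fixed near that set.

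**(C) James's theorem** [J]. Write $QX=\operatorname{colim}_k\Omega^k\Sigma^kX$. Then
$$\pi_{j+a}(QS^a,S^a)\cong\pi_j(V_{M+a,M})\qquad\text{for } j\le 2a-2 .$$
(In this range both sides are $\pi_j(\mathbb RP^\infty/\mathbb RP^{a-1})$.)

Since $m=n+a+b$, the inequalities (1) give $n\le a+b-2\le 2a-2$. So (C) applies with $j=n$.

## 2. An embedding lemma

A *framed manifold* is a compact manifold with a stable trivialization of its tangent bundle. An immersion or embedding of a framed manifold in Euclidean space is *framed* if its normal bundle has a trivialization inducing the given framing up to homotopy. Regular homotopies preserve this property.

A *cobordism* from $W$ to $W'$ is a compact manifold $U$ with $\partial U=W\cup(\partial W\times I)\cup W'$. We allow $W=\varnothing$.

**Lemma 1.** *Let $Y$ be an $(a-1)$-connected open subset of $\mathbb R^d$ or of $\mathbb R^{d-1}\times[0,\infty)$. Let $U$ be a framed $u$-dimensional cobordism from $W$ to $W'$, where $W'$ is a sphere or a disc. Let $f\colon U\to Y$ be a map that restricts to a framed embedding $W\to\partial Y$. Suppose that*
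$$2\le u\le d-2,\qquad 2(u-a)<d .$$
*Then, after surgeries in the interior of $U$ over whose traces the framing and $f$ extend, $f$ is homotopic rel $W$ to a framed embedding that meets $\partial Y$ transversally and exactly in $W$.*

*Proof.* **Step 1: surgery.** Put $c=\min(a-1,\lfloor u/2\rfloor-1)$. Make $U$ connected by 0-surgeries. Take a handle decomposition of $U$ based on $W'\times I$, ordered by index and without 0-handles. We shall remove all handles of index at most $c$.

Suppose the first handle has index $i\le c$. Since $\dim W'\ge 2i+1$, its attaching sphere bounds an embedded disc in $W'$, by general position. So the union of $W'\times I$ and this handle is a boundary connected sum $(W'\times I)\natural B$, where $B$ is a $D^{u-i}$-bundle over $S^i$. This bundle is stably trivial because $U$ is framed. It is therefore trivial, because $i<u-i$.

Do surgery on the zero section of $B$. The map $f$ extends over the trace because $\pi_i(Y)=0$. The obstruction to extending the framing lies in $\pi_i(SO)$. It vanishes for a suitable trivialization of $B$, because $\pi_i(SO_{u-i})\to\pi_i(SO)$ is onto (cf. [KM, §6]).

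The surgery replaces $B=S^i\times D^{u-i}$ by $D^{i+1}\times S^{u-i-1}$, which has the same boundary. Thus it replaces our handle by one of index $u-i-1>c$ and keeps all the other handles. Reorder the handles and repeat until every index exceeds $c$.

Now turn the decomposition upside down. Then $U$ is built on $W\times I$ from handles of index at most
$$s=u-c-1=\max(u-a,\lceil u/2\rceil).$$
The hypotheses give $2s<d$.

**Step 2: immersion.** Homotope $f$ rel $W$ so that it is the product embedding on a collar $W\times[0,\varepsilon]$ and sends $U\setminus W$ into $\operatorname{Int}Y$.

Over the collar, the normal trivialization of $W$ gives an isomorphism $\mathbb R^{d-u}\oplus TU\cong\mathbb R^d$ that is stably homotopic to the framing. Since $SO/SO_d$ is $(d-1)$-connected and $u<d$, it extends to such an isomorphism over all of $U$. Its restriction to $TU$ is a bundle monomorphism $TU\to TY$ covering $f$, with trivialized normal bundle.

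Apply (B) to $U\setminus W\to\operatorname{Int}Y$, keeping a smaller collar fixed. We may now assume that $f$ is a framed immersion, that it is a product embedding near $W$, and that $f^{-1}(\partial Y)=W$. In particular, some neighbourhood of $W$ contains no double points of $f$.

**Step 3: general position.** Take a Morse function $\mu\colon U\to[0,1]$ for the final decomposition of Step 1, with $\mu^{-1}(0)=W$, $\mu^{-1}(1)=W'$ and gradient tangent to $\partial W\times I$. The flow $\theta_t$, $t\ge0$, of $-\mu\operatorname{grad}\mu$ is an isotopy of embeddings $U\to U$ fixing $W$.

The compact sets $\theta_t(U)$ decrease with $t$. Their intersection $Z$ is the union of $W$ and the descending manifolds of the critical points. These manifolds have dimension at most $s$.

Since $2s<d$, a small perturbation of $f$, fixed near $W$, makes $f$ injective on $Z$. An immersion that is injective on a compact set embeds a neighbourhood of that set. Such a neighbourhood of $Z$ contains $\theta_t(U)$ for large $t$. Then $f\circ\theta_t$ is an embedding regularly homotopic to $f$ rel $W$, and it has the required properties. ∎

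## 3. Cobordism of Seifert surfaces

Write $S^m=\mathbb R^m\cup\infty$, and let $S^p=(\mathbb R^p\times0)\cup\infty$ be the standard sphere. Its complement is
$$N=\mathbb R^p\times(\mathbb R^{a+1}\setminus0)\subset\mathbb R^m .$$
The map $r\colon N\to S^a$, $r(x,y)=y/|y|$, is a homotopy equivalence. In this section $X$ denotes either $N$ or $\mathbb R^m$. Both are $(a-1)$-connected, and in particular simply connected.

A *singular Seifert surface* in $X$ is a pair $(W,\phi)$, where

- $W$ is a framed $(q+1)$-manifold with $\partial W=S^q$, whose framing along the boundary is that of the standard disc $D^{q+1}$;
- $\phi\colon W\to X$ is any map.

If $\phi$ is a framed embedding, we call the pair a *Seifert surface* and write $W\subset X$. The framing of $W$ and the parametrization of $\partial W$ remain part of the data.

Two pairs are *cobordant* if their maps extend over a framed cobordism having the product framing along $S^q\times I$. The cobordism classes form a group $\mathcal B(X)$ under boundary connected sum, with zero $(D^{q+1},\mathrm{const})$. Indeed, the Pontryagin–Thom construction gives
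$$\mathcal B(X)\cong\pi_{q+1}(Q(X_+),X),$$
where $X_+$ is $X$ with a disjoint base point.

To recall this isomorphism, embed $W$ in $D^{q+1}\times\mathbb R^k$, for large $k$, with boundary $S^q\times0$. The framing gives a normal trivialization that is standard on the boundary. The collapse map followed by $\phi$ is a map
$$F\colon D^{q+1}\times\mathbb R^k\to X_+\wedge S^k,\qquad F(z,t)=(\phi(z),t)\ \text{ for } z\in S^q .$$
Its adjoint is a map $(D^{q+1},S^q)\to(\Omega^k\Sigma^k(X_+),X)$. The inverse construction takes the transverse preimage $F^{-1}(X\times0)$.

Define
$$G=\ker\big(\mathcal B(N)\to\mathcal B(\mathbb R^m)\big).$$
The two collapse maps $S^a_+\to S^a$ and $S^a_+\to S^0$ give an equivalence $Q(S^a_+)\simeq QS^a\times QS^0$, which takes $S^a$ to $S^a\times\{\text{point}\}$. The map $\mathcal B(N)\to\mathcal B(\mathbb R^m)$ corresponds to projection onto the second factor. Hence, by (C),
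$$G\cong\pi_{q+1}(QS^a,S^a)\cong\pi_n(V_{M+a,M}). \tag{2}$$

We need one property of the first isomorphism in (2).

**(∗)** *Suppose $[W,\phi]\in G$, and $v\in S^a$ is a regular value of $r\phi$ not lying in $r\phi(\partial W)$. Then $[W,\phi]$ is the image, under $\pi_n^S=\pi_{q+1}(QS^a)\to\pi_{q+1}(QS^a,S^a)$, of the class of the closed framed $n$-manifold $P=(r\phi)^{-1}(v)$.*

To see this, compose $r\phi$ with a degree one map $S^a\to S^a$ that collapses the complement of a small disc about $v$ to the base point. The corresponding map $D^{q+1}\times\mathbb R^k\to S^a\wedge S^k$ becomes constant on the boundary, and $P$ is the framed preimage of a regular value.

**Lemma 2.** *(i) Every element of $\mathcal B(X)$ is represented by a Seifert surface $W\subset X$.*

*(ii) If a Seifert surface $W\subset X$ represents $0\in\mathcal B(X)$, then its boundary $S^q\to X\times0$ extends to a proper embedding $D^{q+1}\to X\times[0,\infty)$.*

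*Proof.* (i) View a representative as a cobordism from $\varnothing$ to $S^q$. Apply Lemma 1 with $Y=X$, $u=q+1$ and $d=m$. Here $u\le d-2$, and $2(u-a)=2n<m$ by (1).

(ii) Take a framed cobordism $U$ from $W$ to $D^{q+1}$ over which the map to $X$ extends. Apply Lemma 1 with $Y=X\times[0,\infty)$, $u=q+2$ and $d=m+1$. Here $u\le d-2$, and $2(u-a)=2(n+1)<m+1$ by (1). Restrict the resulting embedding to $(S^q\times I)\cup D^{q+1}\subset\partial U$ and round the corner. ∎

## 4. Proof of the theorem

The complement of the second component of a link is simply connected. By Alexander duality it is therefore homotopy equivalent to its meridian $S^b$. The class of the first component in this complement is the *linking coefficient*, a homomorphism $\lambda\colon L^m_{p,q}\to\pi_p(S^b)$.

Let $K\subset L^m_{p,q}$ be the subgroup of links with both components unknotted and with $\lambda=0$. We first recall the elementary splitting due to Zeeman and Haefliger [H2, Theorems 2.4 and 10.1]:
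$$L^m_{p,q}\cong \pi_p(S^b)\oplus K\oplus C^{m-p}_p\oplus C^{m-q}_q. \tag{3}$$

Indeed, placing two knots in disjoint balls gives a homomorphism $C^{m-p}_p\oplus C^{m-q}_q\to\ker\lambda$. It is right inverse to taking the knot types of the components. So $\ker\lambda\cong K\oplus C^{m-p}_p\oplus C^{m-q}_q$.

To split $\lambda$, identify the complement of the standard $S^q$ with $\mathbb R^{q+1}\times S^b$. To a smooth map $\varphi\colon S^p\to S^b$ assign the link whose first component is the graph $x\mapsto(x,\varphi(x))$ over $S^p\subset\mathbb R^{p+1}\subset\mathbb R^{q+1}$. Its linking coefficient is $[\varphi]$. This assignment is additive, because the connected sum of two graphs placed side by side is a graph over the connected sum of two round spheres. This proves (3).

By (2) and (3), the theorem follows from the next statement.

**Proposition.** $G\cong K$.

*Proof.* For a Seifert surface $W\subset N$, let $\ell(W)\in L^m_{p,q}$ be the class of the link $S^p\sqcup\partial W$. Put
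$$\Gamma=\{([W],\ell(W)) : W\subset N \text{ is a Seifert surface with } [W]\in G\}\subset G\times L^m_{p,q}.$$
By Lemma 2(i), $\Gamma$ projects onto $G$. We prove four further facts.

**(a) $\Gamma$ is closed under addition.**

Let $W_0,W_1\subset N$ be Seifert surfaces. Translate them along the first coordinate $x_1$ of $\mathbb R^p$ to opposite sides of the hyperplane $x_1=0$. Join their boundaries by an arc in $N$ that crosses this hyperplane once and otherwise misses $W_0\cup W_1$. Thicken the arc to a thin band $I\times D^q$, respecting orientations, and extend the normal trivializations over the band.

This gives a Seifert surface $W_0\natural W_1\subset N$ of class $[W_0]+[W_1]$. The hyperplane exhibits its link as the componentwise connected sum $\ell(W_0)+\ell(W_1)$.

**(b) If $[W]=0$, then $\ell(W)=0$.**

Identify $S^m\times[0,\infty)$ radially with $D^{m+1}\setminus0$. Then $N\times[0,\infty)$ is the complement of the standard disc bounded by $S^p$. By Lemma 2(ii), $\partial W$ bounds a disc in this complement. Apply (A).

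**(c) If $[W]\in G$ and $\ell(W)=0$, then $[W]=0$.**

Fix $v\in S^a$, and consider the open half-space $H=r^{-1}(v)\cong\mathbb R^{p+1}$. Since the link is trivial, $\partial W$ lies in an $m$-ball in $N$. Shrink this ball off $H$ by an ambient isotopy of $N$, and then make $W$ transverse to $H$. Now $P=W\cap H$ is a closed $n$-manifold. By (∗), $[W]$ is the image of $[P]\in\pi_n^S$.

The normal bundle of $P$ in $\mathbb R^m$ is the sum of the normal bundles of $H$ and of $W$, restricted to $P$. The framing of $P$ comes from the standard trivialization of the first and the given trivialization of the second. By transversality, the second is also the normal bundle of $P$ in $H\cong\mathbb R^{n+b}$. Thus $[P]$ is the stabilization of an element of $\pi_{n+b}(S^b)$.

Since $b\le a$, the class $[P]$ is also the stabilization of an element of $\pi_{n+a}(S^a)=\pi_{q+1}(S^a)$. So its image in $\pi_{q+1}(QS^a,S^a)$ is zero.

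**(d) The projection of $\Gamma$ to $L^m_{p,q}$ has image $K$.**

We begin with an observation. Let $W\subset\mathbb R^m$ be a Seifert surface with $\partial W\subset N$. Take a thin tubular neighbourhood $T\subset N$ of $\partial W$ that meets $W$ in a collar, and put $E=S^m\setminus\operatorname{Int}T$.

The Pontryagin–Thom construction gives a map $\psi_W\colon E\to S^b$. The preimage of the north pole is $W\cap E$, and everything outside a small neighbourhood of $W$ goes to the south pole. A meridian of $\partial W$ meets $W$ transversally in one point, so $\psi_W$ is a homotopy equivalence. Therefore
$$\lambda(S^p\sqcup\partial W)=0\iff \psi_W|_{S^p}\ \text{is null-homotopic}. \tag{4}$$

Now suppose $W\subset N$ and $[W]\in G$. Then $\psi_W$ is constant on $S^p$, so $\lambda=0$. Also $W$ represents zero in $\mathcal B(\mathbb R^m)$, so $\partial W$ is unknotted, by (A) and Lemma 2(ii) with $X=\mathbb R^m$. Hence $\ell(W)\in K$.

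Conversely, represent an element of $K$ by a link whose first component is the standard $S^p$. The second component extends to an embedding of $D^{q+1}$, which misses $\infty$ by general position. This disc is a Seifert surface $D\subset\mathbb R^m$.

By (4), $\psi_D|_{S^p}$ is null-homotopic, and we may take the null-homotopy rel $\infty$. By homotopy extension, $\psi_D$ is homotopic to a map sending all of $S^p$ to the south pole, by a homotopy fixed at $\infty$ and near $\partial E$.

Make the homotopy transverse to the north pole. Take the preimage of that pole and add $(D\cap T)\times I$. The result is a cobordism in $\mathbb R^m\times I$, with trivialized normal bundle, from $D$ to a manifold $W\subset N$ with $\partial W=\partial D$. Its framing can be deformed to be standard on the contractible part $D\cup(\partial D\times I)$ of its boundary. So $W$ is a Seifert surface representing zero in $\mathcal B(\mathbb R^m)$. Thus $[W]\in G$, and $\ell(W)$ is the given element of $K$.

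**Conclusion.** Suppose $(w,x)$ and $(w,x')$ lie in $\Gamma$. Choose $(-w,y)\in\Gamma$. By (a) and (b), $x+y=0=x'+y$, so $x=x'$. Thus $\Gamma$ is the graph of a map $G\to L^m_{p,q}$. This map is a homomorphism by (a), is injective by (c), and has image $K$ by (d). This proves the proposition and the theorem. ∎

## References

[CFS] D. Crowley, S. C. Ferry, M. Skopenkov, *The rational classification of links of codimension $>2$*, Forum Math. 26 (2014), 239–269.

[HK] N. Habegger, U. Kaiser, *Link homotopy in the 2-metastable range*, Topology 37 (1998), 75–94.

[H1] A. Haefliger, *Differentiable embeddings of $S^n$ in $S^{n+q}$ for $q>2$*, Ann. of Math. 83 (1966), 402–436.

[H2] A. Haefliger, *Enlacements de sphères en codimension supérieure à 2*, Comment. Math. Helv. 41 (1966–67), 51–72.

[Hi1] M. W. Hirsch, *Immersions of manifolds*, Trans. Amer. Math. Soc. 93 (1959), 242–276.

[Hi2] M. W. Hirsch, *On imbedding differentiable manifolds in Euclidean space*, Ann. of Math. 73 (1961), 566–571.

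[Hu] J. F. P. Hudson, *Concordance, isotopy, and diffeotopy*, Ann. of Math. 91 (1970), 425–448.

[J] I. M. James, *On the iterated suspension*, Quart. J. Math. Oxford 5 (1954), 1–10.

[Ke] M. Kervaire, *Les nœuds de dimensions supérieures*, Bull. Soc. Math. France 93 (1965), 225–271.

[KM] M. Kervaire, J. Milnor, *Groups of homotopy spheres I*, Ann. of Math. 77 (1963), 504–537.

[Ko] R. Koytcheff, *Graphing, homotopy groups of spheres, and spaces of long links and knots*, arXiv:2205.00635.

[S] M. Skopenkov, *Suspension theorems for links and link maps*, Proc. Amer. Math. Soc. 137 (2009), 359–369; improved version, arXiv:math/0610320.

[W] A. H. Wallace, *Modifications and cobounding manifolds*, Canad. J. Math. 12 (1960), 503–528.
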